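\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\hyp}[1]{{\rm\bf (H#1)}}

\begin{document}

\title[Superquadratic equations with unbounded data]{The optimal continuity estimate for subsolutions of superquadratic nondivergence equations with unbounded data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subsolutions of superquadratic elliptic equations with bounded data are H\"older continuous, even if the diffusion degenerates. We find the exact extent of this property for right-hand sides in $L^q$ and nondivergence operators with no regularity in $x$. For a gradient term $|Du|^m$, $m>2$, and uniformly elliptic diffusions, the estimate holds if and only if $q>\max(N/m,q_*)$, where $q_*$ is an exponent of the linear theory. For degenerate diffusions no finite $q$ suffices, but a weighted $L^N$-bound does. For general superquadratic terms we obtain the optimal modulus of continuity, up to the boundary.
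\end{abstract}

\maketitle

\section{Introduction}

Capuzzo Dolcetta, Leoni and Porretta \cite{CDLP} discovered that the viscosity subsolutions of
\begin{equation}\label{vhj}
-\tr(A(x)D^2u)+|Du|^m=f(x)\quad\hbox{in }\Omega\subset\R^N
\end{equation}
are H\"older continuous with exponent $\frac{m-2}{m-1}$ when $m>2$, provided only that $A\geq0$ and that $A$ and $f$ are bounded. Barles \cite{B} simplified the proof and extended the interior result to inequalities $G(D^2u)+h(|Du|)\leq K$. There $G$ is degenerate elliptic, Lipschitz and homogeneous of degree $1$, and $h$ is a convex $C^1$ function such that $h(t)/t^2$ is non-decreasing for $t\geq1$ and $\int^\infty t/h(t)\,dt<\infty$. Further results with bounded data can be found in \cite{AT,BGI}.

For operators in {\em divergence form}, Dall'Aglio and Porretta \cite{DP} showed that $f\in L^q$ with $q>N/m$ is enough, whether or not the operator degenerates; see also \cite{G1}, and \cite{CS} for evolution equations. Their proof is an integration by parts. In nondivergence form, Cirant and Verzini \cite{CV} treat solutions when $A$ is uniformly elliptic, continuous and in $W^{1,N}$. Goffi \cite{G2} allows fully nonlinear operators, for solutions of equations with at most quadratic growth and in the range $q>q_E\geq N/2$ of the maximum principle. We know of no result for superquadratic equations with unbounded $f$ and a rough nondivergence diffusion, which is the setting of \cite{CDLP,B}.

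It turns out that the answer is not the one of the divergence case. This paper has three goals.

(i) We find the exact range of $q$. If $\lambda I\leq A\leq\Lambda I$ with $0<\lambda<\Lambda$, the subsolutions of \eqref{vhj} in a bounded Lipschitz domain satisfy
\begin{equation}\label{holder}
|u(x)-u(y)|\leq C\Big(|x-y|^{\frac{m-2}{m-1}}+\|f\|_{L^q(\Omega)}^{1/m}\,|x-y|^{1-\frac N{mq}}\Big),
\end{equation}
with $C$ independent of $A$, $f$ and $u$, if and only if $q>\max(N/m,q_*)$. Here $q_*=q_*(N,\Lambda/\lambda)\in(1,N)$, and it can be far below $N/2$. Under Pucci's normalization $\tr A=1$, $A\geq\delta I$, the condition is
\begin{equation}\label{explicit}
q>N\max\Big(\frac1m,\ 1-(N-1)\delta\Big).
\end{equation}
If $q\leq q_*$, every continuous function is a uniform limit of subsolutions with $\|f\|_{L^q}\to0$.

(ii) We treat general $G$ and $h$, with no convexity or smoothness of $h$. We compute the best modulus of continuity up to a multiplicative constant, and show that it holds up to the boundary. This gives a necessary and sufficient condition for equicontinuity (Corollary~\ref{iff}). The case $q=\infty$ contains the continuity estimates of \cite[Theorem~2.2]{B}, and shows that the integral condition used there cannot be weakened.

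(iii) For degenerate $A$, we show that the $L^\infty$-bound on $f$ cannot be replaced by any $L^q$-bound. It can be replaced by $f\leq K+(\det A)^{1/N}g$ with $g\in L^N$, and the exponent $N$ is optimal.

The barriers of \cite{CDLP,B} require a pointwise bound on $f$, and for $q\leq N/2$ there is no maximum principle with $L^q$-data. We therefore estimate oscillations {\em in measure}. On each ball, the equation is replaced by a quadratic one with a small viscosity $\e$. At scale $\e$, an exponential change of variable and the weak Harnack inequality give a bound which is {\em linear} in the local norm of the data. Such bounds can be added up, and the result does not depend on $\e$. The exponential change is classical (see \cite{G2} and its references). Cutting the domain at the natural scale of the lower order terms is the way Sirakov and Souplet \cite{SS} obtain sharp Harnack constants.

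The exponent $q_*$ measures the integrability of adjoint solutions, as in Fabes and Stroock \cite{FS}. Its evaluation relies on the recent solution of Pucci's conjecture by Chen, Trudinger and Wang \cite{CTW} and by Hung and Wu \cite{HW}; the planar case is due to \cite{AIM}. Theorems~\ref{main}, \ref{opt} and \ref{deg} do not depend on these works. One question of the linear theory is left open: for the class $\lambda I\leq A\leq\Lambda I$ and $N\geq3$, we identify $q_*$ when it exceeds $N/2$, and otherwise only give bounds.

Section~\ref{KI} contains the general estimate and its converse, and Section~\ref{ME} deals with \eqref{vhj}. Section~\ref{EP} gives an application to the ergodic problem. The exponent $q_*$ is studied in the Appendix.

\section{The Key Idea and the General Result}\label{KI}

\subsection{The General Framework}

Throughout, $N\geq2$ and $\Omega$ is a bounded Lipschitz domain. As in \cite{B}, an equation $F(D^2u,Du,u,x)=0$ is used only through a simpler inequality that its subsolutions satisfy, here
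\begin{equation}\label{model}
G(D^2u)+h(|Du|)\leq f(x)\quad\hbox{in }\Omega,
\end{equation}
with $f\geq0$ and $f\in L^q(\Omega)$, $1\leq q\leq\infty$. A {\em subsolution} is either a real-valued upper semicontinuous viscosity subsolution, $f$ being continuous in $\Omega$, or, for $q<\infty$, a function of $W^{2,q}_{loc}(\Omega)$ satisfying \eqref{model} a.e. In the second case, continuity refers to a representative. We assume the following.

\smallskip
\noindent\hyp1 $G$ is positively homogeneous of degree $1$, and there are $0\leq\lambda\leq\Lambda$, $\Lambda>0$, such that $\lambda\tr Y\leq G(X)-G(X+Y)\leq\Lambda\tr Y$ for all symmetric matrices $X$ and $Y\geq0$.

\smallskip
\noindent\hyp2 $h$ is continuous on $[0,\infty)$, $h(0)=0$, and $h(t)/t^2$ is positive and non-decreasing on $(0,\infty)$.

\smallskip
The functions $h$ of \cite{B} satisfy \hyp2 after a modification on a bounded interval, which only adds a constant to $f$. The main examples of $G$ are
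$$G_\cA(X)=-\max_{A\in\cA}\tr(AX),$$
where $\cA$ is a compact convex set of non-negative matrices. If $A(x)\in\cA$, a subsolution for $-\tr(A(x)D^2u)$ is a subsolution for $G_\cA$.

We say that $q$ is {\em admissible} for $G$ if there is a constant $C_q$ such that, for all $c\in\R$ and all continuous $\Z^N$-periodic functions $\phi$ and $g\geq0$,
\begin{equation}\label{adm}
G(D^2\phi)+c\leq g\ \hbox{ in the viscosity sense}\quad\Longrightarrow\quad c\leq C_q\|g\|_{L^q(\T^N)}.
\end{equation}
This property involves neither $h$ nor $\Omega$. Looking at a maximum point of $\phi$, we see that $q=\infty$ is always admissible. Any exponent larger than an admissible one is admissible.

When $\lambda>0$, we use three standard facts. Set $\cM^-(Y)=\lambda\tr Y^+-\Lambda\tr Y^-$, so that $G(X)-G(X+Y)\geq\cM^-(Y)$.

(a) (Weak Harnack inequality, \cite[Theorem~4.8]{CC}.) There is $\theta>0$ such that, if $w\geq0$ is continuous and $\cM^-(D^2w)\leq a$ in $B_{3R}$ for a constant $a\geq0$, then $(R^{-N}\int_{B_R}w^\theta)^{1/\theta}\leq C(\inf_{B_R}w+aR^2)$.

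(b) (Jensen--Ishii lemma, \cite{CIL}.) If $G(D^2z)\leq g$ and $G(D^2\psi)\geq g-a$ with $z,\psi,g$ continuous, then $\cM^-(D^2(\psi-z))\leq a$.

(c) (Cell problem, \cite{E}.) For $g$ continuous and periodic, there are a constant $\bar g$ and a continuous periodic $\psi$ with $G(D^2\psi)+\bar g=g$.

Suppose that $q$ is admissible and that $g\geq0$ is continuous with compact support in $B_4$. Extend $g$ with period $8$, and normalize $\psi$ in (c) by $\min\psi=0$. A minimum point shows that $\bar g\geq0$, and $\cM^-(D^2\psi)\leq\bar g$ in $\R^N$. By \eqref{adm}, rescaled, and by (a) with $R=5\sqrt N$,
\begin{equation}\label{corr}
\begin{gathered}
\psi\geq0,\qquad G(D^2\psi)+\bar g=g\ \hbox{ in }B_4,\\
0\leq\bar g\leq C\|g\|_{L^q},\qquad\|\psi\|_{L^\theta(B_4)}\leq C\bar g.
\end{gathered}
\end{equation}

We now study the quadratic inequality
\begin{equation}\label{quad}
\e G(D^2v)+|Dv|^2\leq g,\qquad0<\e\leq1,\quad g\geq0.
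\end{equation}

\begin{lem}\label{unit}
Assume \hyp1 with $\lambda>0$, and let $q<\infty$ be admissible. For each $\eta\in(0,1)$ there is $C$ with the following property. If $v$ and $g$ are continuous and \eqref{quad} holds with $\e=1$ in $B_4$, then for some $c\in\R$
$$\big|\{x\in B_1:\ |v-c|>C(1+\|g\|_{L^q(B_4)})\}\big|\leq\eta|B_1|.$$
\end{lem}

\begin{proof}
Let $\mu>0$ be a small constant, to be chosen. After dividing $v$ and $g$ by $\Lambda+\|g\|_{L^q}/\mu$, we have
$$G(D^2v)+\Lambda|Dv|^2\leq g,\qquad\|g\|_{L^q(B_4)}\leq\mu,$$
and it is enough to bound $|v-c|$ by a constant. Subtracting a constant from $v$, we may assume that
$$|\{v<0\}\cap B_1|\leq\tfrac\eta2|B_1|\leq|\{v\leq0\}\cap B_1|.$$

The function $z=1-e^{-v^+}$ satisfies $G(D^2z)\leq g$ in the viscosity sense. Indeed, where $v>0$, the chain rule applied to test functions gives
$$G(D^2z)=e^{-v}G(D^2v-Dv\otimes Dv)\leq e^{-v}\big(G(D^2v)+\Lambda|Dv|^2\big)\leq g.$$
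Where $v\leq0$, $z$ is at its minimum, so test functions have a non-negative Hessian.

Take $\psi,\bar g$ from \eqref{corr} for the function $\chi g$, where $\chi$ is a cut-off equal to $1$ on $B_3$. By (b), $w=e^{-v^+}+\psi\geq0$ satisfies $\cM^-(D^2w)\leq\bar g\leq C\mu$ in $B_3$. Moreover $w\geq1$ on $\{v\leq0\}$. By (a), there is $\kappa\in(0,1)$, independent of $\mu$, such that $w\geq3\kappa-C\mu$ in $B_1$. If $\mu$ is small, then $w\geq2\kappa$ in $B_1$ and
$$|\{\psi>\kappa\}\cap B_1|\leq(C\mu/\kappa)^\theta\leq\tfrac\eta2|B_1|.$$
Hence $0\leq v\leq\log(1/\kappa)$ in $B_1$, outside a set of measure at most $\eta|B_1|$.
\end{proof}

The key point is that the same bound holds uniformly in $\e$.

\begin{prop}\label{key}
Assume \hyp1 with $\lambda>0$, and let $q<\infty$ be admissible. For each $\eta\in(0,1)$ there is $C$, independent of $\e$, with the following property. If $v$ is a continuous viscosity subsolution or a $W^{2,q}$-subsolution of \eqref{quad} near $\overline{B_{2N}}$, then for some $c\in\R$
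$$\big|\{x\in B_1:\ |v-c|>C(1+\|g\|_{L^q(B_{2N})})\}\big|\leq\eta|B_1|.$$
\end{prop}

\begin{proof}
Consider first the viscosity case. Let $\eta'=2^{-N}\eta|B_1|$. Cut $(-1,1)^N$ into $n^N$ equal cubes $Q_i$ with centers $x_i$, where $n=\lceil16\sqrt N/\e\rceil$, and set $\ell=4\sqrt N/n\leq\e/4$. Then $Q_i\subset B_\ell(x_i)$, and $B_\ell(x_i)$ also contains the cubes sharing a face with $Q_i$. The balls $B_{4\ell}(x_i)$ lie in $B_{2N}$ and have bounded overlap.

The function $y\mapsto v(x_i+\ell y)/\e$ satisfies \eqref{quad} in $B_4$, with $\e=1$ and right-hand side $g(x_i+\ell y)$. Lemma~\ref{unit} gives a constant $c_i$ such that
$$|v-c_i|\leq a_i:=C\e\Big[1+\Big(\ell^{-N}\int_{B_{4\ell}(x_i)}g^q\Big)^{1/q}\Big]$$
in $B_\ell(x_i)$, outside a set of measure at most $\eta'|Q_i|/4$. If $Q_i$ and $Q_j$ share a face, which we write $i\sim j$, both bounds hold at some point of $Q_i$. Hence $|c_i-c_j|\leq a_i+a_j$. By Jensen's inequality and the bounded overlap,
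$$n^{-N}\sum_ia_i\leq C\e(1+\|g\|_{L^q}).$$

Let $c$ be the mean of the $c_i$. The discrete Poincar\'e inequality
$$\sum_i|c_i-c|\leq n\sum_{i\sim j}|c_i-c_j|$$
is obvious in dimension one, and follows in general by averaging in one direction at a time. Since $n\e\leq C$, we obtain
$$n^{-N}\sum_i\big(a_i+|c_i-c|\big)\leq C(1+\|g\|_{L^q}).$$
By Chebyshev's inequality, $a_i+|c_i-c|\leq C'(1+\|g\|_{L^q})$ except for a proportion $\eta'/2$ of the cubes. This proves the claim.

If $v\in W^{2,q}$, the inequality shows that $|Dv|^2\in L^q$. The mollifications $v_j$ then converge to $v$ in $W^{2,q}\cap W^{1,2q}(B_{2N})$. So the continuous functions $g_j=(\e G(D^2v_j)+|Dv_j|^2)^+$ converge in $L^q$ to a function not larger than $g$. Apply the first case to $v_j$. The constants $c$ stay bounded, and we pass to the limit by Fatou's lemma.
\end{proof}

For bounded $g$, a barrier replaces this argument and no ellipticity is needed.

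\begin{lem}\label{bar}
Assume \hyp1. If $v$ is a viscosity subsolution of \eqref{quad} near $\overline{B_2}$ with $g\leq2$, then $\max_{\overline{B_1}}v\leq\max_{\overline{B_{1/2}}}v+C(N,\Lambda)$.
\end{lem}

\begin{proof}
Let $W(x)=b\log\frac{|x|}{2-|x|}$ with $b=2N\Lambda+2$. We have $|DW|\geq2b$, and all the eigenvalues of $D^2W$ are at most $|DW|^2/b$. Hence
$$\e G(D^2W)+|DW|^2\geq\tfrac12|DW|^2>2\quad\hbox{for }0<|x|<2.$$
Since $W\to+\infty$ as $|x|\to2$, the maximum of $v-W$ on $\{1/2\leq|x|<2\}$ is attained, and it can only be attained on $|x|=1/2$. We take $C=b\log3$.
\end{proof}

\subsection{A General Result}

By \hyp2, the equations
$$r\,h(\tau)=\tau,\qquad r^{N-1}h(\sigma)^q=L\sigma\qquad(r,L>0,\ q<\infty)$$
have unique positive solutions $\tau(r)$ and $\sigma_L(r)$, which are decreasing in $r$. We set
$$\omega_0(d)=\int_0^d\tau(r)\,dr,\qquad\omega_q(d,K)=\inf_{L>0}\Big\{\frac{K^q}L+\int_0^d\sigma_L(r)\,dr\Big\},$$
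and $\omega_\infty(d,K)=d\,h^{-1}(K)$. By Fubini's theorem, $\omega_0$ and $\omega_q$ ($q<\infty$) are finite if and only if, respectively,
\begin{equation}\label{ints}
\int_1^\infty\frac t{h(t)}\,dt<\infty,\qquad\int_1^\infty\Big(\frac t{h(t)^q}\Big)^{\frac1{N-1}}dt<\infty.
\end{equation}
When finite, they tend to $0$ with $d$. The first condition is that of \cite{B}. The second is the condition for the continuity of functions with $h(|Du|)\in L^q$ in the theory of Orlicz--Sobolev spaces \cite{Ci}. For $h(t)=at^m$ with $m>2$, it reads $q>N/m$, and then
\begin{equation}\label{power}
\omega_0(d)=C\,a^{-\frac1{m-1}}d^{\frac{m-2}{m-1}},\qquad\omega_q(d,K)=C\,(K/a)^{\frac1m}\,d^{1-\frac N{mq}}.
\end{equation}

Here is the main estimate.

\begin{theor}\label{main}
Assume \hyp1--\hyp2. Suppose that $q=\infty$, or that $\lambda>0$ and $q$ is admissible. Then every subsolution of \eqref{model} satisfies, for all $x,y\in\Omega$,
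$$|u(x)-u(y)|\leq C\Big(\omega_0(|x-y|)+\omega_q\big(|x-y|,\|f\|_{L^q(\Omega)}\big)\Big).$$
The constant $C$ depends only on $N,\lambda,\Lambda,q,C_q$ and $\Omega$. In particular, it does not depend on $h$ or on any bound for $u$.
\end{theor}

\begin{proof}
Let $K=\|f\|_{L^q(\Omega)}$. We may assume that the right-hand side is finite.

{\em Step 1: one ball.} Let $B=B_r(x_0)$ be such that the closure of $B^*=B_{2Nr}(x_0)$ lies in $\Omega$. Define $T_B$ by $h(T_B)^q=|B^*|^{-1}\int_{B^*}f^q$, or by $h(T_B)=K$ if $q=\infty$. Put $t=t_B=\max(\tau(r),T_B)$. By \hyp2,
$$h(s)\geq h(t)(s^2/t^2-1)\quad\hbox{for all }s\geq0.$$
Therefore $v(y)=u(x_0+ry)/(rt)$ satisfies \eqref{quad} near $\overline{B_{2N}}$, with
$$\e=\frac t{r\,h(t)}\leq1,\qquad g(y)=1+\frac{f(x_0+ry)}{h(t)}.$$

If $q=\infty$, we set $c_B=\max_{\overline B}u$, and Lemma~\ref{bar} gives
\begin{equation}\label{ball1}
c_B\leq c_{\frac12B}+Cr\,t_B,
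\end{equation}
where $\frac12B=B_{r/2}(x_0)$. Iterate this inequality and use the upper semicontinuity of $u$ at $x_0$. We obtain $u\leq u(x_0)+C(\omega_0(r)+\omega_\infty(r,K))$ in $B$. Exchanging the roles of the points, we see that $u$ is continuous. Applied locally, this also shows that viscosity subsolutions are continuous when $q<\infty$, since $f$ is then locally bounded.

If $q<\infty$, then $\|g\|_{L^q(B_{2N})}\leq C$, and Proposition~\ref{key} gives $c_B$ such that
\begin{equation}\label{ball2}
\big|\{x\in B:\ |u-c_B|>Cr\,t_B\}\big|\leq2^{-N-2}|B|.
\end{equation}

{\em Step 2: a chain of balls.} Since $\Omega$ is Lipschitz, there are $d_0,b>0$ with the following property. If $0<d=|x-y|\leq d_0$, there is a point $z$, at distance between $2d$ and $bd$ from both $x$ and $y$, such that the convex hulls of $\{x\}\cup\overline{B_d(z)}$ and $\{y\}\cup\overline{B_d(z)}$ lie in $\Omega$. It is enough to treat $d\leq d_0$. Indeed, any two points are joined by a bounded number of steps of length at most $d_0$, and the moduli are non-decreasing.

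Let $B^0=B_{d/2N}(z)$ and $B^k=x+\vartheta^k(B^0-x)$. We choose $\vartheta=\vartheta(N,b)<1$ so close to $1$ that $\frac12B^k\subset B^{k+1}$ and $\frac12B^{k+1}\subset B^k$. Write $r_k,t_k,T_k,c_k$ for the quantities attached to $B^k$. The points of $(B^k)^*$ are at distance between $\vartheta^kd$ and $(b+1)\vartheta^kd$ from $x$, so these balls have bounded overlap.

By \eqref{ball1} or \eqref{ball2},
$$|c_k-c_{k+1}|\leq C(r_kt_k+r_{k+1}t_{k+1}).$$
In the second case we use that the two exceptional sets cannot cover $\frac12B^k$.

{\em Step 3: summation.} As $\tau$ is decreasing, $\sum_kr_k\tau(r_k)\leq C\omega_0(d)$. If $q=\infty$, then $\sum_kr_kT_k\leq C\omega_\infty(d,K)$. If $q<\infty$, fix $L>0$. For each $k$, either $T_k\leq\sigma_L(r_k)$, or $LT_k<r_k^{N-1}h(T_k)^q$. In the latter case $r_kT_k\leq CL^{-1}\int_{(B^k)^*}f^q$. Hence
$$\sum_kr_kT_k\leq C\Big(\frac{K^q}L+\int_0^d\sigma_L(r)\,dr\Big).$$
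Thus $\sum_kr_kt_k\leq C(\omega_0(d)+\omega_q(d,K))$ in all cases.

In particular $r_kt_k\to0$. So $c_k\to u(x)$ if $x$ is a point of continuity of $u$ or, when $q<\infty$, a Lebesgue point. This bounds $|u(x)-c_0|$. The same argument, with the same ball $B^0$, bounds $|u(y)-c_0|$.
\end{proof}

\subsection{Optimality}

We call $\cA$ {\em isotropic} if it is invariant under orthogonal conjugation and contains a matrix which is not a multiple of $I$. Averaging over the orthogonal group, we see that it then contains $aI$ for some $a>0$.

\begin{theor}\label{opt}
Assume \hyp1--\hyp2.

{\rm(i)} If $q$ is not admissible, every function of $C(\overline\Omega)$ is a uniform limit of subsolutions of \eqref{model} with $\|f\|_{L^q(\Omega)}\to0$.

{\rm(ii)} Let $G=G_\cA$ with $\cA$ isotropic, and let $1<q\leq\infty$. There is $\kappa>0$ such that, for all $K>0$ and $x,y\in\Omega$ with $d=|x-y|>0$,
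$$\sup\,\big(u(y)-u(x)\big)\geq\kappa\big(\omega_0(d)+\omega_q(d,K)\big).$$
The supremum is over all subsolutions with $\|f\|_{L^q(\Omega)}\leq K$, and the right-hand side may be infinite.

{\rm(iii)} If $\cA$ is isotropic and contains a singular matrix, no finite $q$ is admissible for $G_\cA$.
\end{theor}

\begin{proof}
(i) It is enough to approximate $u_0\in C^2(\overline\Omega)$. Choose
$$c>\max_{\overline\Omega}\big[\Lambda\tr(D^2u_0)^-+h(|Du_0|+1)\big].$$
Since \eqref{adm} fails and $G$ is homogeneous, there are periodic $\phi$ and $g\geq0$ with $G(D^2\phi)+c\leq g$ and $\|g\|_{L^q(\T^N)}$ as small as we wish. By sup-convolution, we may take $\phi$ Lipschitz, at the price of a uniformly small increase of $g$.

Let $u_\e=u_0+\e^2\phi(x/\e)$. If $\e\,{\rm Lip}(\phi)\leq1$, the gradient of a test function for $u_\e$ is within distance $1$ of $Du_0$. Hence
$$G(D^2u_\e)+h(|Du_\e|)\leq g(x/\e).$$
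Finally $u_\e\to u_0$ uniformly, and $\|g(\cdot/\e)\|_{L^q(\Omega)}\leq C\|g\|_{L^q(\T^N)}$.

(ii) We treat the two terms separately, with $x=0$. For $q=\infty$, the second term is given by a linear function. Otherwise we use radial functions which vanish for $r\leq s$, are locally $C^{1,1}$ for $r>s$, and have a convex corner at $r=s$. No test function touches them from above at the corner. For $r>s$, it is enough to check the inequality a.e.\ \cite{L}.

{\em The term $\omega_0$.} Let $a_1$ be the smallest eigenvalue of a non-scalar matrix of $\cA$, and let $a_2>a_1$ be the sum of the other ones. For radial $u$, isotropy gives $G(D^2u)\leq-a_1u''-a_2u'/r$. By \hyp2, $r\tau(r)=\tau^2/h(\tau)$ is non-decreasing in $r$. So $\tau$ is locally Lipschitz and $\tau'\geq-\tau/r$. Take $u'=\kappa\tau$ for $r>s$, with $\kappa=\min(1,a_2-a_1)$. Then
$$G(D^2u)+h(u')\leq-\kappa(a_2-a_1)\tau/r+\kappa^2h(\tau)\leq0.$$
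Thus $f=0$ is allowed, and $u(y)-u(0)\to\kappa\,\omega_0(d)$ as $s\to0$.

{\em The term $\omega_q$, $q<\infty$.} Let $s\leq d/2$. Take $u'=\sigma_L(r)$ for $s<r\leq d$, and $u'=\sigma_L(d)(d/r)^{N-1}$ for $r>d$. Since $r^{N-1}\sigma_L=L\sigma_L^2/h(\sigma_L)^q$ is non-decreasing in $r$, the function $u$ is subharmonic. So $G(D^2u)\leq0$. We may take $f=h(u')$ for $r>s$, extended continuously to $r\leq s$ with an arbitrarily small $L^q$-norm there.

Set $I_s(L)=\int_s^d\sigma_L=u(y)-u(0)$. For $r>d$ we have $f\leq h(\sigma_L(d))(d/r)^{2(N-1)}$, and $2q(N-1)>N$. Therefore
$$\int_{\R^N}f^q\leq CL\big(I_s(L)+d\,\sigma_L(d)\big)\leq3CL\,I_s(L).$$
The function $I_s$ is continuous and increasing, so there is $L_s$ with $L_sI_s(L_s)=K^q$. For a small constant $\kappa$, $\kappa u$ is then a subsolution with right-hand side $\kappa^2f$, of norm at most $K$. Its increment is $\kappa K^q/L_s$.

As $s\downarrow0$, $L_s$ decreases to some $L_0\geq0$. If $L_0=0$, the supremum is infinite. Otherwise $I_s(L_0)\leq K^q/L_0$ for all $s$. Then $\omega_q(d,K)\leq2K^q/L_0$, and we conclude.

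(iii) There is $A_0\in\cA$ with $A_0e_1=0$. Let $\phi(x_1)$ be smooth and periodic, with $\phi''=1/a$ outside a short interval of each period. Let $\chi(x_1)\in[0,1]$ be a smooth periodic cut-off equal to $1$ on this interval. Then $A=\chi A_0+(1-\chi)aI$ takes its values in $\cA$, and $-\tr(AD^2\phi)+1=\chi$. The norm $\|\chi\|_{L^q}$ can be made arbitrarily small.
\end{proof}

The two theorems combine into a complete criterion, which covers both degenerate and uniformly elliptic classes.

\begin{cor}\label{iff}
Let $G=G_\cA$ with $\cA$ isotropic, assume \hyp2, and let $1<q\leq\infty$. The subsolutions of \eqref{model} with $\|f\|_{L^q(\Omega)}\leq1$ have a common modulus of continuity if and only if $q$ is admissible and \eqref{ints} holds, the second condition in \eqref{ints} being dropped for $q=\infty$. In that case the best modulus is comparable to $\omega_0+\omega_q(\cdot,1)$.
\end{cor}

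\section{The Main Examples}\label{ME}

\subsection{Uniformly Elliptic Equations}

For $0<\lambda<\Lambda$ and $0<\delta<1/N$, let
$$\cA_{\lambda,\Lambda}=\{\lambda I\leq A\leq\Lambda I\},\qquad\cA_\delta=\{A\geq\delta I,\ \tr A=1\},\qquad\rho=\Lambda/\lambda.$$
We denote by $q_*(\cA)$ the infimum of the admissible exponents of $G_\cA$.

We recall the result of \cite[Theorem~1.2 and the paragraph following it]{CTW}. For $1\leq k<d\leq N$, put $a=\frac{d-k}{k\rho}$, $\beta_j=\frac{d-j}{1+a}$ and $\mu_j=\frac{ja}{1+a}$. Consider the tridiagonal $k\times k$ matrix whose row $j$, for $0\leq j<k$, has entries $-\mu_j$, $\beta_j+\mu_j$, $-\beta_j$. Let $P_N(\rho)$ be the maximum of $N/2$ and of the smallest eigenvalues of these matrices. For $N\geq3$, the estimate
\begin{equation}\label{abp}
\sup_{B_1}w\leq C\|(\tr(AD^2w))^-\|_{L^q(B_1)},\qquad w=0\hbox{ on }\partial B_1,
\end{equation}
holds for $w\in W^{2,q}_{loc}(B_1)\cap C(\overline{B_1})$, uniformly over measurable $A(x)\in\cA_{\lambda,\Lambda}$, if $q>P_N(\rho)$. It fails, even for smooth $w$, if $1<q<P_N(\rho)$.

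The following is proved in the Appendix.

\begin{prop}\label{exps}
Let $\cA$ be $\cA_{\lambda,\Lambda}$ or $\cA_\delta$. An exponent $q$ is admissible for $G_\cA$ if and only if $q>q_*(\cA)$. Moreover $q_*(\cA_\delta)=N(1-(N-1)\delta)$, and
\begin{equation}\label{bounds}
\frac{N\rho}{\rho+N-1}\leq q_*(\cA_{\lambda,\Lambda})\leq N\,\frac{1+(N-1)(\rho-1)}{1+(N-1)\rho}.
\end{equation}
For $N=2$ both bounds equal $2\rho/(\rho+1)$. For $N\geq3$,
$$\max\big(q_*(\cA_{\lambda,\Lambda}),N/2\big)=P_N(\rho).$$
\end{prop}

\begin{theor}\label{example}
Let $m>2$, and let $\cA$ be $\cA_{\lambda,\Lambda}$ or $\cA_\delta$.

If $q>\max(N/m,q_*(\cA))$, then \eqref{holder} holds for all subsolutions of \eqref{vhj} with $A(x)\in\cA$, and $C$ depends only on $N,m,q,\cA,\Omega$. The estimate is optimal up to the value of $C$.

If $1\leq q\leq\max(N/m,q_*(\cA))$, the subsolutions of \eqref{vhj} with continuous $A(x)\in\cA$ and $\|f\|_{L^q}\leq1$ have no common modulus of continuity, even locally.
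\end{theor}

\begin{proof}
For the extremal operator $G_\cA$, this follows from Theorems~\ref{main} and \ref{opt}, \eqref{power} and Proposition~\ref{exps}. It remains to see that the counterexamples can be taken to be subsolutions of linear equations with continuous coefficients.

In Theorem~\ref{opt}(i), Step 1 of the Appendix allows us to use a smooth periodic matrix $A(x/\e)$. In Theorem~\ref{opt}(ii), the example for $\omega_q$ uses $A=aI$. The example for $\omega_0$ uses the matrix with eigenvalue $a_1$ in the radial direction and $a_2/(N-1)$ in the others. This matrix lies in $\cA$ by convexity, and it can be modified in $\{r<s\}$ so as to be continuous.
\end{proof}

For $\cA_\delta$ this is condition \eqref{explicit}. It has the form of Pucci's condition \cite{P} for the maximum principle, with $N/m$ in place of $N/2$.

\begin{remark}
Suppose that $A$ is positive definite and continuous on $\overline\Omega$. Locally, after a linear change of variables, its ellipticity ratio is as close to $1$ as we wish. The upper bound in \eqref{bounds} tends to $1$ as $\rho\to1$. Hence \eqref{holder} holds for all $q>\max(1,N/m)$, with a constant depending also on the ellipticity and the modulus of continuity of $A$. No derivative of $A$ is needed.
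\end{remark}

\subsection{Degenerate Equations}

By Theorem~\ref{opt}, no unweighted $L^q$-bound with $q<\infty$ gives a continuity estimate in the class $0\leq A\leq\Lambda I$. Still, $f$ may be unbounded where $A$ is not too degenerate.

\begin{theor}\label{deg}
Assume \hyp2. Let $A$ and $g\geq0$ be continuous in $\Omega$, with $0\leq A\leq\Lambda I$, and let $K\geq0$. Every viscosity subsolution of
$$-\tr(A(x)D^2u)+h(|Du|)\leq K+(\det A(x))^{1/N}g(x)$$
satisfies, with $d=|x-y|$ and $C=C(N,\Lambda,\Omega)$,
$$|u(x)-u(y)|\leq C\Big(\omega_0(d)+d\,h^{-1}(K)+d\,\|g\|_{L^N(\Omega)}\Big).$$
No continuity estimate holds if $L^N$ is replaced by $L^q$ with $q<N$.
\end{theor}

\begin{proof}
For fixed $x,y$, the proof of Theorem~\ref{main} uses the equation only near a compact subset $E$ of $\Omega$. Let $\Omega\subset B_R$. Choose a smooth $\tilde g>0$ on $\overline{B_{2R}}$ with $\tilde g\geq g$ near $E$, and with $L^N$-norm arbitrarily close to, or below, $\|g\|_{L^N(\Omega)}$.

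By \cite{CNS}, there is a smooth convex $\psi$ with $\det D^2\psi=\tilde g^N$ in $B_{2R}$ and $\psi=0$ on $\partial B_{2R}$. Aleksandrov's estimate gives $|\psi|\leq CR\|\tilde g\|_{L^N}$. By convexity, $|D\psi|\leq b:=C\|\tilde g\|_{L^N}$ in $B_R$.

We have $\tr(AD^2\psi)\geq(\det A)^{1/N}\tilde g$, and $h(|p|/2)\leq h(|p-D\psi|)+h(b)$ for all $p\in\R^N$. So $v=(u+\psi)/2$ satisfies, near $E$,
$$-2\Lambda\tr(D^2v)^++h(|Dv|)\leq K+h(b)\leq h\big(h^{-1}(K)+b\big).$$
The last inequality holds because $h(t)/t$ is increasing. Theorem~\ref{main} with $q=\infty$ gives the estimate.

If $q<N$, choose $\delta$ so small that $q<q_*(\cA_\delta)$. In $\cA_\delta$ we have $\det A\geq\delta^N$, so Theorem~\ref{opt}(i), with smooth coefficients as above, gives the last assertion.
\end{proof}

\section{Application: The Ergodic Problem}\label{EP}

In homogenization one needs compactness of the correctors and coercivity of the effective Hamiltonian. Both can now be obtained from an $L^q$-bound on the potential, uniformly in the viscosity.

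\begin{cor}
Assume \hyp1 with $\lambda>0$. Let $m>2$, and let $q>N/m$ be admissible. Let $0<\e\leq1$, $\xi\in\R^N$, and let $f\geq0$ be continuous and periodic. If $c\in\R$ and $w$ is a continuous periodic viscosity solution of
$$\e G(D^2w)+|\xi+Dw|^m=f(x)+c,$$
then, with $K=\|f\|_{L^q(\T^N)}$ and $\gamma=\min(\frac{m-2}{m-1},1-\frac N{mq})$,
$$C^{-1}|\xi|^m-C(1+K)\leq c\leq|\xi|^m,\qquad[w]_{C^{0,\gamma}}\leq C(1+|\xi|+K^{1/m}).$$
The constant $C$ does not depend on $\e$, $\xi$ or $f$.
\end{cor}

\begin{proof}
A minimum point of $w$ gives $c\leq|\xi|^m$, and \eqref{adm} applied to $\e w$ gives $c\geq-C_qK$. Apply Theorem~\ref{main} to $u=\xi\cdot x+w$ in $(-2,2)^N$, with $h(t)=t^m/\e$ and right-hand side $(f+c^+)/\e$. By \eqref{power},
$$[u]_{C^{0,\gamma}}\leq C\big(1+(K+c^+)^{1/m}\big).$$
This bounds $[w]_{C^{0,\gamma}}$. Since $\xi_j=u(e_j)-u(0)$, it also gives $|\xi|^m\leq C(1+K+c^+)$. We conclude with $c^+\leq c+C_qK$.
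\end{proof}

\section{Appendix}

We prove Proposition~\ref{exps}. Let $G=G_\cA$. This operator is concave and uniformly elliptic. By the Evans--Krylov theory \cite{CC}, the solutions of the periodic problem, and of the Dirichlet problem in a ball, are $C^2$ up to the boundary when the data are smooth.

\smallskip
{\em Step 1: reduction to linear operators.} Suppose that $G(D^2\phi)+c\leq g$ with $c>0$. Increasing $g$ slightly, we may assume that it is smooth. Let $\psi\in C^2$ and $\bar g$ solve the cell problem. A maximum point of $\phi-\psi$ shows that $c\leq\bar g$. By a partition of unity, there is a smooth periodic $A(x)\in\cA$ with $-\tr(AD^2\psi)\leq G(D^2\psi)+c/2$. Hence
\begin{equation}\label{lin}
-\tr(AD^2\psi)+c/2\leq g.
\end{equation}
So it is enough to test \eqref{adm} on smooth linear operators and $C^2$ functions.

It follows that $q_*(\cA)\leq q_*(\cA')$ whenever each matrix of $\cA$ is $sA'$ with $A'\in\cA'$ and $s$ in a fixed compact subset of $(0,\infty)$. Indeed, we divide \eqref{lin} by $s(x)$. This relation holds between $\cA_{1/(\rho+N-1)}$ and $\cA_{\lambda,\Lambda}$, and between $\cA_{\lambda,\Lambda}$ and $\cA_{1/(1+(N-1)\rho)}$. So \eqref{bounds} follows from the value of $q_*(\cA_\delta)$.

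\smallskip
{\em Step 2: the admissible range is open.} We use the reverse H\"older argument of \cite{FS}. Let $q\in(1,\infty)$ be admissible, let $g\geq0$ be smooth and supported in $B_1$, and take $\psi$ from \eqref{corr}. In $\{1<|x|<4\}$ we have $G(D^2\psi)=-\bar g$. The Harnack and Evans--Krylov estimates, together with the $L^\theta$-bound, bound the $C^2$-norm of $\psi$ on $\{2\leq|x|\leq3\}$ by $C\bar g$. Multiplying $\psi$ by a cut-off, we obtain $\zeta\in C^2_c(B_3)$ with $G(D^2\zeta)\geq g-C\|g\|_{L^q}$ in $B_3$.

Let $A(x)\in\cA$ be smooth and periodic. Let $\nu>0$ be the periodic solution of $\partial_{ij}(A_{ij}\nu)=0$ with mean $1$. Then $\int\nu\,G(D^2\zeta)\leq-\int\nu\tr(AD^2\zeta)=0$, that is,
$$\int_{B_1}g\nu\leq C\|g\|_{L^q}\int_{B_3}\nu.$$
The argument is invariant under translations and dilations. By duality, for every ball $B$,
$$\Big(\frac1{|B|}\int_B\nu^{q'}\Big)^{1/q'}\leq\frac C{|B|}\int_{3B}\nu.$$
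Gehring's lemma \cite[Chapter~V]{Gi} gives $s>q'$ and $C$, independent of $A$, such that $\|\nu\|_{L^s(\T^N)}\leq C$. Integrating \eqref{lin} against $\nu$ shows that $s'<q$ is admissible. Since $q_*>1$ by Steps 1 and 3, $q_*$ itself is not admissible.

\smallskip
{\em Step 3: the lower bound for $\cA_\delta$.} We adapt Pucci's radial example \cite{P}. Put $a=1-(N-1)\delta$ and $q_\delta=Na>1$. For $0<\ell<1$, let $U$ be radial, with $U'(r)=r\max(r,\ell)^{-1/a}$ and $U(1)=1/2$. Let $A\in\cA_\delta$ have eigenvalue $a$ in the radial direction and $\delta$ in the others. Then
$$\tr(AD^2U)=g_\ell:=\ell^{-1/a}{\bf1}_{B_\ell}.$$
The function $\phi=|x|^2/2-U$, extended by $0$ outside $B_1$, is $C^{1,1}$. It satisfies $G(D^2\phi)+1\leq g_\ell$ a.e.\ in $B_1$, and $\|g_\ell\|_{L^q}\to0$ as $\ell\to0$ if $q<q_\delta$.

Fill the unit cube, up to a set of small measure, with finitely many disjoint balls $B_{r_i}(x_i)$, and place $r_i^2\phi((x-x_i)/r_i)$ in each. This gives periodic $C^{1,1}$ functions $\Phi$ with $\|(G(D^2\Phi)+1)^+\|_{L^q}$ arbitrarily small. After mollification they contradict \eqref{adm}.

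\smallskip
{\em Step 4: a sufficient condition.} For smooth $g\geq0$, let $w$ solve $G(D^2w)=g$ in $B_1$, with $w=0$ on $\partial B_1$. We claim that $q<\infty$ is admissible if, for all such $g$,
\begin{equation}\label{crit}
\min_{\overline{B_{1/2}}}w\leq C\|g\|_{L^q(B_1)}.
\end{equation}
Indeed, let $\phi,c,g$ be as in \eqref{adm}, with $c>0$ and $g$ smooth. The function
$$\e^2\phi(x/\e)+\frac c{2N\Lambda}(1-|x|^2)$$
is a subsolution of $G\leq g(x/\e)$. We compare it with the corresponding $w$, use \eqref{crit} and let $\e\to0$. This gives $c\leq C\|g\|_{L^q(\T^N)}$.

By Hopf's barrier, \eqref{crit} follows in turn from
\begin{equation}\label{flux}
\int_{\partial B_1}|\partial_nw|\leq C\|g\|_{L^q(B_1)}.
\end{equation}
Note that $-\tr(AD^2w)=g$ for some measurable $A(x)\in\cA$.

\smallskip
{\em Step 5: the upper bound for $\cA_\delta$.} Suppose first that $q_\delta\geq2$, so that $N\geq3$, and let $q_\delta<q<N$. By \cite[Lemma~2.1 and Proposition~2.3]{HW},
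$$\Big|\int_{\partial B_1}\partial_nv\Big|\leq C(N,\delta,q)\|\tr(AD^2v)\|_{L^q(B_1)}$$
for all smooth $A(x)\in\cA_\delta$ and all smooth $v$ vanishing on $\partial B_1$. By approximation this holds for measurable $A$ and $v\in C^2(\overline{B_1})$, which gives \eqref{flux}.

Now let $q_\delta<q<2$. The argument below is the one used in \cite[Section~3]{HW} for $N=3$; we check that it works in every dimension. For a symmetric matrix $X$, put
$$s=\tr X,\qquad\beta=\sqrt{\tfrac N{N-1}}\;\big|X-\tfrac sNI\big|,\qquad S(X)=s^2-\beta^2,$$
where $|\cdot|$ is the Frobenius norm, and let $S^+=S\,{\bf1}_{\{s>\beta\}}$. Thus $S$ is $\frac{2N}{N-1}$ times the second elementary symmetric function of the eigenvalues. If $v\in C^2(\overline{B_1})$ vanishes on $\partial B_1$, then
\begin{equation}\label{reilly}
\int_{B_1}S(D^2v)=N\int_{\partial B_1}(\partial_nv)^2,\qquad\int_{B_1}S^+(D^2v)\geq N\int_{\partial B_1}\big((\partial_nv)^+\big)^2.
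\end{equation}
The identity is an integration by parts. For the inequality, take a smooth $k>S^+(D^2v)$. By \cite{CNS}, there is a smooth $v_1$, vanishing on $\partial B_1$, with $S(D^2v_1)=k$ and $D^2v_1$ in the cone $\{s>\beta\}$. At an interior maximum of $v_1-v$ we would have $D^2v\geq D^2v_1$, hence $S^+(D^2v)\geq k$, which is false. So $v_1\leq v$. Also $v_1\leq0$, and therefore $\partial_nv_1\geq(\partial_nv)^+$. We apply the identity to $v_1$ and let $k$ decrease to $S^+(D^2v)$.

Let $\psi=-w$, and let $s,\beta$ now refer to $D^2\psi$. We have $\min_{A\in\cA_\delta}\tr(AD^2\psi)=g$, so $s\geq0$ and $\partial_n\psi\geq0$. The smallest eigenvalue of $D^2\psi$ is at least $(s-(N-1)\beta)/N$, whence
\begin{equation}\label{cordes}
s-(q_\delta-1)\beta\leq Ng.
\end{equation}
For $t>0$, set
$$e_t(s,\beta)=2ts-t^2+\big((t-s)^2-\beta^2\big){\bf1}_{\{t>s+\beta\}}.$$
Apply the inequality in \eqref{reilly} to $v=\frac t{2N}(|x|^2-1)-\psi$, and use $\int_{B_1}s=\int_{\partial B_1}\partial_n\psi$. We get
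$$\int_{B_1}e_t(s,\beta)\geq\frac1N\int_{\partial B_1}e_t(N\partial_n\psi,0).$$
For $s,\beta\geq0$ and $1<q<2$, a direct computation gives the absolutely convergent integral
$$\int_0^\infty e_t(s,\beta)\,t^{q-3}\,dt=\frac2{q(q-1)(2-q)}(s+\beta)^{q-1}\big(s-(q-1)\beta\big).$$
Consequently
$$N^{q-1}\int_{\partial B_1}(\partial_n\psi)^q\leq\int_{B_1}(s+\beta)^{q-1}\big(s-(q-1)\beta\big).$$
By \eqref{cordes},
$$s-(q-1)\beta\leq\frac{qN}{q_\delta}\,g-\frac{q-q_\delta}{q_\delta}(s+\beta).$$
By Young's inequality, the last integrand is then at most $Cg^q$. This proves \eqref{flux}, and so $q_*(\cA_\delta)=q_\delta$.

\smallskip
{\em Step 6: the relation with $P_N(\rho)$.} Let $\cA=\cA_{\lambda,\Lambda}$ and $N\geq3$. If $q>P_N(\rho)$, then \eqref{abp} gives \eqref{crit}. Hence $\max(q_*,N/2)\leq P_N(\rho)$.

Conversely, let $q>N/2$ be finite and admissible. We derive \eqref{abp} by a dyadic argument, as in \cite[Section~2]{HW}. Let $A(x)\in\cA$ and $g\geq0$ be smooth in $\R^N$. Let $w_r$ solve $-\tr(AD^2w_r)=g$ in $B_r(x_0)$, with zero boundary values. For $r=1$ and $x_0=0$, take $\psi$ from \eqref{corr} for a cut-off of $g$. Then $w_1\leq\psi+\frac{\bar g}{2N\lambda}(1-|x|^2)$, so $\inf_{B_{1/4}}w_1\leq C\|g\|_{L^q}$. By scaling, and by Harnack's inequality for $w_r-w_{r/2}\geq0$,
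$$(w_r-w_{r/2})(x_0)\leq C\inf_{B_{r/4}(x_0)}w_r\leq Cr^{2-N/q}\|g\|_{L^q(\R^N)}.$$
Since $w_r(x_0)\to0$ as $r\to0$, summing over dyadic radii gives $w_2(x_0)\leq C\|g\|_{L^q(\R^N)}$. By comparison, \eqref{abp} holds for smooth $w$ and smooth $A$, and then for measurable $A$ by mollification. Therefore $q\geq P_N(\rho)$, which completes the proof. \qed

\end{document}
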